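# Short proofs of the capacity theorems for channels that heat up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Lapidoth and Sotiriadis studied a channel whose noise variance is a constant plus a weighted sum of past input powers. They gave conditions under which its capacity is bounded or unbounded in the power, and they computed its capacity per unit cost. We give short, elementary proofs of both theorems at full strength. Boundedness follows from a one-line recursion and a telescoping sum. Both achievability statements follow from symbol-by-symbol detection and a greedy outer code.

## 1. The theorems

Let $(\alpha_\ell)_{\ell\ge1}$ be a bounded nonnegative sequence. The channel is

$$
Y_k=X_k+\theta_kU_k,\qquad \theta_k=\Big(1+\sum_{i=1}^{k-1}\alpha_{k-i}X_i^2\Big)^{1/2}.
$$

The ambient noise variance $\sigma^2$ of [1] has been scaled to $1$, so the power $P$ is the signal-to-noise ratio. The noise $(U_k)$ is stationary and independent of the uniform message $M$. It has mean $0$, variance $1$, and entropy rate

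$$
h_U=h(U_0\mid U_{-1},U_{-2},\dots)>-\infty .
$$

A code of length $n$ must satisfy $\sum_{k=1}^n\mathbb E X_k^2\le nP$. Without feedback, $X_k$ is a function of $M$. With feedback, it is a function of $M$ and $Y_{<k}=(Y_1,\dots,Y_{k-1})$. The capacities $C(P)\le C_{\rm FB}(P)$ are the suprema of the rates, in nats, achievable with vanishing error probability.

We write

$$
\alpha_0=1,\qquad t_L=\sum_{\ell\ge L}\alpha_\ell,\qquad \alpha=t_1 .
$$

As in [1], $0/0=0$ and $a/0=\infty$ for $a>0$.

**Theorem A** (high power; [1, Theorem 3 and Remark 2]).

(i) *If $\liminf_{\ell}\alpha_{\ell+1}/\alpha_\ell>0$, then $\sup_P C_{\rm FB}(P)<\infty$.*

(ii) *Let $(U_k)$ be ergodic. If $\limsup_{\ell}\alpha_{\ell+1}/\alpha_\ell=0$, or more generally if $\alpha_\ell^{1/\ell}\to0$, then $\sup_P C(P)=\infty$.*

**Theorem B** (low power; [1, Theorem 2]). *If the $U_k$ are IID standard Gaussian and $\alpha<\infty$, then*

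$$
\sup_{P>0}\frac{C_{\rm FB}(P)}P=\sup_{P>0}\frac{C(P)}P=\lim_{P\downarrow0}\frac{C(P)}P=\frac{1+\alpha}2 .
$$

Our converses use only the average power constraint, and our codes meet the constraint codeword by codeword. The theorems therefore hold under either convention, as in [1, Remark 1].

## 2. Previous proofs and what is new

Both theorems are due to Koch, Lapidoth and Sotiriadis [1], with conference versions [2, 3]. I know of no later simplification. Numbering and comparisons refer to the arXiv version of [1]. The contribution here is a new proof of each of the three substantial steps.

**Theorem A(i).** The proof in [1, §6.1] compares the output with a Cauchy law whose scale is proportional to the magnitude of one earlier output. That output can be close to zero, so the proof needs a lower bound on $\mathbb E\log Y_k^2$. This comes from two analytic lemmas of Lapidoth and Moser [4, Lemmas 6.4 and 6.7]. The related telescoping argument for multipath channels [5] also uses such a lower bound.

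We keep the Cauchy law and condition (2) below, both from [1], but compute the scale recursively from the past outputs. The recursion makes the bound telescope and reduces the estimation to one induction. No lower bound on $\mathbb E\log Y_k^2$ is needed, and the resulting constant is explicit.

**Theorem A(ii).** The proof in [1, §6.2 and Appendix C] uses Gaussian random codes, a Chernoff analysis of nearest-neighbor decoding, and a long covariance computation. It assumes that the noise is weakly mixing and has a finite fourth moment.

We keep the idea of pausing between symbols, but send equally spaced amplitudes and round. The fourth moment is not needed, and ergodicity, which weak mixing implies, is enough.

**Theorem B.** The achievability proof in [1, §§5.2–5.3 and Appendix B] passes to an auxiliary stationary channel and invokes the Verdú–Han coding theorem. It then removes the influence of the infinite past and expands a relative entropy uniformly over that past.

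We send a rectangular pulse in one of several windows and pick the window with the most received energy. No coding theorem is cited. The converse was already short, and ours is essentially that of [1].

The tools are classical. Lemma 1 is the usual duality bound (see [4]). Lemma 2 is Gilbert's greedy code [6], used as an outer code in the sense of Forney [7]. Orthogonal pulses and energy detection are standard at low power [8, §8.6], [9]. The recursion (4) is an exponentially weighted sum of squares, of the kind used to track a variance in time series. Apart from elementary probability and entropy identities, we use only Fano's inequality and the ergodic theorem.

## 3. Two elementary lemmas

By Fano's inequality, if all feedback codes of length $n$ and power $P$ satisfy $I(M;Y_1,\dots,Y_n)\le nR+o(n)$, then $C_{\rm FB}(P)\le R$. Both converses come from the following bound.

**Lemma 1.** *For each $k$, let $f_k$ be a probability density on $\mathbb R$ determined by $Y_{<k}$, with $\log f_k(Y_k)$ integrable. Then*

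$$
I(M;Y_1,\dots,Y_n)\le\sum_{k=1}^n\mathbb E\log\frac1{\theta_kf_k(Y_k)}-nh_U .
$$

*Proof.* Given $M$, the vectors $Y_{<k}$ and $U_{<k}$ determine each other, and they determine $X_k$ and $\theta_k$. Hence

$$
h(Y_k\mid M,Y_{<k})=h(U_k\mid U_{<k})+\mathbb E\log\theta_k\ge h_U+\mathbb E\log\theta_k .
$$

Since relative entropy is nonnegative, $h(Y_k\mid Y_{<k})\le-\mathbb E\log f_k(Y_k)$. Subtract and sum over $k$. ∎

For achievability, a *modulation* consists of $q$ waveforms in $\mathbb R^N$ and a detector $\mathbb R^N\to\{1,\dots,q\}$. A word in $\{1,\dots,q\}^m$ is sent as $m$ consecutive waveforms, called *frames*. The detector is applied to each received frame. *Energy* means sum of squares.

**Lemma 2.** *Let $0<\delta<1/2$, and let each waveform have energy at most $NP$. Suppose that the probability of more than $\delta m$ detection errors tends to $0$ as $m\to\infty$, uniformly in the word sent. Then*

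$$
C(P)\ge\frac{(1-2\delta)\log q-\log2}{N}.
$$

*Proof.* Take a maximal set of words with pairwise Hamming distances greater than $2\delta m$. The balls of radius $2\delta m$ around these words cover all $q^m$ words, and each ball contains at most $2^mq^{2\delta m}$ words. So the set has at least $q^{(1-2\delta)m}2^{-m}$ elements. As a code, it corrects every pattern of at most $\delta m$ errors. For block length $n$, take $m=\lfloor n/N\rfloor$ and pad with zeros. ∎

We also use the following immediate consequence of the definition of $\theta_k$:

$$
\text{if all }|X_i|\le A\text{ and }X_i=0\text{ for }k-L<i<k,\text{ then }\ \theta_k^2\le1+A^2t_L. \tag{1}
$$

## 4. Slow cooling: proof of Theorem A(i)

**Proposition 3.** *Suppose that for some integer $d\ge1$ and some $\beta\in(0,1]$,*

$$
\alpha_{\ell+d}\ge\beta\alpha_\ell\qquad\text{for all }\ell\ge0. \tag{2}
$$

*Then $C_{\rm FB}(P)\le\log(3\pi/\beta)-h_U$ for every $P$.*

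This implies Theorem A(i). Under its hypothesis there are $d$ and $\rho>0$ with $\alpha_{\ell+1}\ge\rho\alpha_\ell>0$ for all $\ell\ge d$. For these $\ell$ we have $\alpha_{\ell+d}\ge\rho^d\alpha_\ell$. For the finitely many $\ell<d$ we have $\alpha_{\ell+d}>0$. So (2) holds for small enough $\beta$.

*Proof.* Fix a code of length $n$, and put $X_k=0$ for $k>n$. Comparing coefficients, (2) gives

$$
\theta_{k+d}^2\ge\beta\,(\theta_k^2+X_k^2). \tag{3}
$$

Let the receiver imitate (3) using its own observations:

$$
V_1=\dots=V_d=1,\qquad V_{k+d}=\frac\beta3\,(V_k+Y_k^2)\quad(1\le k\le n). \tag{4}
$$

Then $V_k$ is determined by $Y_{<k}$, and $V_k\ge(\beta/3)^k$.

By Cauchy–Schwarz, $Y_k^2\le(\theta_k^2+X_k^2)(1+U_k^2)$. Dividing (4) by (3) therefore gives

$$
\frac{V_{k+d}}{\theta_{k+d}^2}\le\frac13\Big(\frac{V_k}{\theta_k^2}+1+U_k^2\Big).
$$

By induction, $\mathbb E[V_k/\theta_k^2]\le1$ for all $k\le n+d$. Jensen's inequality and the power constraint now give

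$$
v_k:=\mathbb E\log V_k\ \le\ \mathbb E\log\theta_k^2\ \le\ \log\big(1+nP\sup_\ell\alpha_\ell\big). \tag{5}
$$

All these expectations are finite, because $V_k$ and $\theta_k$ are bounded away from zero.

In Lemma 1 take the Cauchy density

$$
f_k(y)=\frac{\sqrt{V_k}}{\pi\,(V_k+y^2)} .
$$

By (4), its denominator at $y=Y_k$ is $(3\pi/\beta)V_{k+d}$. Using (5),

$$
\mathbb E\log\frac1{\theta_kf_k(Y_k)}
=\log\frac{3\pi}\beta+v_{k+d}-\frac12v_k-\frac12\mathbb E\log\theta_k^2
\ \le\ \log\frac{3\pi}\beta+v_{k+d}-v_k .
$$

The differences telescope to $v_{n+1}+\dots+v_{n+d}$. By (5) again,

$$
I(M;Y_1,\dots,Y_n)\le n\Big(\log\frac{3\pi}\beta-h_U\Big)+d\log\big(1+nP\sup_\ell\alpha_\ell\big).
$$

The last term is $o(n)$. ∎

*Remark.* The proof allows $U_k$ to depend on the inputs, as it may when feedback is combined with noise that has memory. The argument in [1, §6.1] uses the identity $\mathbb E[Y_k^2\mid X_1,\dots,X_k]=X_k^2+\theta_k^2$, which can fail in that case. For example, take $X_1=0$ and $X_2=Y_1$, with $U_1,U_2$ correlated and jointly Gaussian. The pointwise Cauchy–Schwarz bound avoids this issue.

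## 5. Fast cooling: proof of Theorem A(ii)

**Proposition 4.** *If $(U_k)$ is ergodic and $\liminf_L t_L^{1/L}=0$, then $\sup_PC(P)=\infty$.*

This implies Theorem A(ii). Under either of its hypotheses, for each $\varepsilon\in(0,1/2)$ we have $\alpha_\ell\le\varepsilon^\ell$ for all large $\ell$. Hence $t_L\le2\varepsilon^L$ for all large $L$.

*Proof.* Fix an integer $b\ge2$, and choose $L\ge1$ with $t_L\le(8b)^{-2L}$. Use the $q=b^L$ waveforms

$$
(8j\sqrt L,\,0,\dots,0)\in\mathbb R^L,\qquad j=1,\dots,q .
$$

The detector rounds the first sample of the frame to the nearest of these amplitudes.

All amplitudes are at most $A=(8b)^L$. By (1), $\theta_k^2\le2$ at the first sample $k$ of every frame. An error in that frame requires $\theta_k|U_k|\ge4\sqrt L$, and so $U_k^2\ge8L$. Whatever word is sent, more than $m/4$ errors therefore force

$$
\sum_{k=1}^{mL}U_k^2>2mL .
$$

The probability of this event tends to $0$, since $\frac1n\sum_{k=1}^nU_k^2\to1$ almost surely by the ergodic theorem. Lemma 2 with $\delta=1/4$ gives

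$$
C(A^2)\ge\tfrac12\log b-\log2 ,
$$

and $b$ is arbitrary. ∎

## 6. Low power: proof of Theorem B

### Converse

In Lemma 1 let every $f_k$ be the standard Gaussian density, and use $\theta_k\ge1$ and $h_U=\frac12\log(2\pi e)$. Here $U_k$ is independent of $(X_k,\theta_k)$, so

$$
I(M;Y_1,\dots,Y_n)\le\frac12\sum_{k=1}^n(\mathbb EY_k^2-1)
=\frac12\sum_{k=1}^n\sum_{i=1}^k\alpha_{k-i}\,\mathbb EX_i^2\le\frac{1+\alpha}2\,nP .
$$

Thus $C_{\rm FB}(P)/P\le(1+\alpha)/2$ for every $P>0$. It remains to show that $\liminf_{P\downarrow0}C(P)/P\ge(1+\alpha)/2$.

### Achievability

Fix

$$
0<\varepsilon<\tfrac16,\qquad 0<\lambda<\tfrac12,\qquad 0<g<1+\alpha .
$$

A frame consists of $q$ windows of $r$ samples, each window followed by $L$ zeros. Thus $N=q(r+L)$. Waveform $j$ equals a constant $A\ge1$ on window $j$, the *active* window, and is zero elsewhere. Its energy is $\mathcal E=rA^2$. The detector picks the window with the most received energy.

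We choose $r$ first, then $A$ and $q$, and $L$ last. Once the transmitted word is fixed, all $\theta_k$ are deterministic, so the outputs are independent Gaussian variables.

*The active window.* Its $i$-th sample satisfies $Y_k/A=1+s_iU_k$, where $s_i=\theta_k/A$ and

$$
\alpha-t_i\le s_i^2\le1+\alpha .
$$

The lower bound is the heat from the first $i-1$ samples of the pulse. The variable $(1+s_iU_k)^2$ has mean $1+s_i^2$ and variance $4s_i^2+2s_i^4$. So the received energy of the window, divided by $\mathcal E$, has

$$
\text{mean}\ \ge\ 1+\alpha-\frac1r\sum_{i=1}^rt_i,\qquad
\text{variance}\ \le\ \frac{6(1+\alpha)^2}{r}.
$$

Since $t_i\to0$, Chebyshev's inequality lets us fix $r$ so that the received energy exceeds $g\mathcal E$ with probability at least $1-\varepsilon$. This choice does not depend on $A$, $q$, $L$ or the word.

*The other windows.* Take any $A\ge1$, and put

$$
K=2(1-2\lambda)^{-1/2},\qquad q=\big\lceil\varepsilon K^{-r}e^{\lambda g\mathcal E}\big\rceil .
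$$

At a sample of an inactive window, (1) gives $\theta_k^2\le1+A^2t_L$. Hence, for all large $L$,

$$
\mathbb Ee^{\lambda Y_k^2}=(1-2\lambda\theta_k^2)^{-1/2}\le K .
$$

By Markov's inequality and the union bound, the probability that some inactive window of the frame receives energy at least $g\mathcal E$ is at most

$$
(q-1)K^re^{-\lambda g\mathcal E}\le\varepsilon .
$$

*The rate.* For all large $L$ and every word, the frames are thus detected wrongly independently, each with probability at most $2\varepsilon$. By Chebyshev's inequality, more than $3\varepsilon m$ errors occur with probability at most $1/(\varepsilon^2m)$. So Lemma 2 applies with $\delta=3\varepsilon$.

Given $P$, let $L$ be the least positive integer with $NP\ge\mathcal E$. As $P\downarrow0$, we have $L\to\infty$ and $NP\to\mathcal E$. Therefore

$$
\liminf_{P\downarrow0}\frac{C(P)}P\ge\frac{(1-6\varepsilon)\log q-\log2}{\mathcal E}.
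$$

As $A\to\infty$, the right side tends to $(1-6\varepsilon)\lambda g$. Letting $\varepsilon\downarrow0$, $\lambda\uparrow\frac12$ and $g\uparrow1+\alpha$ completes the proof. ∎
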